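\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\av}[1]{\big\langle\!\big\langle#1\big\rangle\!\big\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\dH}{\mathbb H}
\newcommand{\dG}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\BO}{BO}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Rough periodic solutions of the BO equation]{Long-time convergence of the Crank--Nicolson scheme for rough periodic solutions of the Benjamin--Ono equation}
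\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conservative Crank--Nicolson finite difference scheme for the periodic Benjamin--Ono equation, with an arbitrary fixed ratio $\Delta t/\Delta x$. For all data in $L^2$, the scheme converges in $L^2$, uniformly on every bounded time interval. For data in $H^s$, $s>0$, the error is bounded by a positive power of $\Delta t$, up to times that are a negative power of $\Delta t$. With filtered data, the scheme converges in $H^s$ for all $s>-1/2$, the full range of well-posedness. The proof shows that the scheme nearly conserves spectral invariants of the Lax operator, although it has three-wave resonances that the equation does not have.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is a finite difference scheme for the periodic Benjamin--Ono (BO) equation, applied to data without any smoothness. The equation was introduced by Benjamin \cite{Be} and Ono \cite{On} to describe long internal waves in a deep stratified fluid. We normalize period and amplitude so that the Cauchy problem becomes
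\begin{equation}\label{eq:BO}
u_t=\BO(u):=Hu_{xx}-(u^2)_x,\qquad u|_{t=0}=u_0,\qquad x\in\T=\mathbb R/2\pi\mathbb Z.
\end{equation}
Here $u$ is real, and the Hilbert transform $H$ has the symbol $-i\sgn k$. The function $-2u$ solves the equation in the form $u_t=uu_x+Hu_{xx}$. The mean and the $L^2$ norm are conserved, and the equation has a Lax pair.

Molinet \cite{Mo} proved that \eqref{eq:BO} is globally well-posed in $L^2(\T)$. G\'erard, Kappeler and Topalov \cite{GKT} extended this to $H^s(\T)$ for $s>-1/2$, and showed that the range is optimal. Precisely, for $s>-1/2$ and every $T$, the solution map for smooth data extends to a continuous map $H^s\to C([0,T];H^s)$. By \emph{the solution} we mean this extension. G\'erard \cite{Ge} later found an explicit formula for it.

The theory of difference schemes has stayed far from this range. Thom\'ee and Vasudeva Murthy \cite{TV} obtained error estimates for a Crank--Nicolson scheme when the solution is smooth. Dutta, Holden, Koley and Risebro \cite{DHKR} proved convergence for data in $H^2$, on a time interval that shrinks as the $H^2$ norm grows. On the line, Galtung \cite{Ga} reached $L^2$ data for a Galerkin scheme, with convergence in $L^2_{\rm loc}$ to a weak solution. His proof rests on Kato's smoothing effect, which is absent on the torus. Rough periodic solutions have been computed by a different route, which discretizes G\'erard's formula and involves no time stepping. For such methods, Alama Bronsard, Chen and Dolbeault \cite{ACD} proved rates when $s>1$, and Alama Bronsard and Laurens \cite{AL} proved convergence, without a rate, for $L^2$ data. We know of no convergence proof for a difference scheme for \eqref{eq:BO} below $H^2$.

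We consider the periodic scheme of \cite{DHKR}, which in our normalization is
\begin{equation}\label{eq:scheme}
u^{n+1}=u^n+\tau\,\dG(u^{n+1/2})+\tau\,\dH D_+D_-u^{n+1/2},\qquad \dG(v)=-2\tilde v\,D_0v.
\end{equation}
Here $\tau=\Delta t=\lambda\Delta x$ for an arbitrary fixed $\lambda>0$, and $u^{n+1/2}=(u^n+u^{n+1})/2$. The symbols $D_0,D_\pm$ denote difference quotients, $\tilde v$ is a three-point average, and $\dH$ is the discrete Hilbert transform. Our main result (Theorem~\ref{thm:main}) has three parts. For every $u_0\in L^2(\T)$ and every $T$,
\[
\max_{n\tau\le T}\norm{u^n-u(n\tau)}_{L^2}\to0\quad\text{as }\tau\to0.
\]
If $u_0\in H^s(\T)$ with $0<s\le1$, then, with an absolute constant $c>0$,
\[
\norm{u^n-u(n\tau)}_{L^2}\le C\tau^{cs^2}\quad\text{for }0\le n\tau\le\tau^{-cs}.
\]
Finally, if $-1/2<s<0$, the scheme converges in $H^s$ when the frequencies above a small power of $1/\tau$ are removed from the data. All three follow from one estimate (Theorem~\ref{thm:abstract}), valid for any $L^2$-stable, mean preserving discretization that is weakly consistent with the implicit midpoint rule.

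The main obstacle is created by the time discretization. In one step, the linear scheme turns the mode $k$ through an angle close to $2\arctan(\tau k|k|/2)$. Hence positive frequencies $k_1$, $k_2$, $k_1+k_2$ resonate when
\begin{equation}\label{eq:res}
\tau^2k_1k_2(k_1+k_2)^2=8.
\end{equation}
The equation has no such resonances, and a normal form cannot remove them. We follow invariants of the equation along the numerical solution. Their change in one step is, to leading order, the pairing of their gradient with an explicit cubic expression. Bernstein's inequality bounds the accumulated change only by $\tau^{-1/4}$. However, in every resonance \eqref{eq:res} the lowest frequency travels at least twice as fast as the highest. This transversality gives a bound by $\eps^3$ per unit time, where $\eps$ is the $L^2$ norm of the high frequencies. Since the invariants in turn control $\eps^2$, the argument closes at exactly $L^2$ regularity, and without an exponential factor in time.

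Several tools are adapted from earlier work. Our invariants are spectral truncations of the formula in \cite{Ge}. The Lax operator is used to control high frequencies in \cite{KLV}, and an $L^2$ inequality is used to pass from weak to strong convergence in \cite{AL}. Dispersive estimates on frequency dependent time intervals were applied to the BO equation in \cite{KT}. Our bilinear estimate is a discrete version of the density--flux and interaction Morawetz method of Ifrim and Tataru \cite{IT}; see also the div--curl argument in \cite{TZ}.

Section~\ref{sec:scheme} introduces the scheme and its basic bounds. Section~\ref{sec:cubic} estimates the cubic error term. In Section~\ref{sec:conv} we show that the invariants are nearly conserved, and deduce convergence.

\section{The finite difference scheme}\label{sec:scheme}
Integrals over $\T$ are taken with respect to $dx/2\pi$, and $\norm{\cdot}$ is the $L^2$ norm. We write $D=-i\partial_x$. The projections onto the frequencies $|k|\le K$, $|k|>K$ and $k\ge0$ are $P_{\le K}$, $P_{>K}$ and $\Pi$. By $\partial_x^{-1}f$ we mean the primitive of $f-\int f$ with mean zero. We often use Bernstein's inequality and $\norm f_\infty^2\le C\norm f\norm f_{H^1}$.

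Let $h=\Delta x$, where $2\pi/h$ is an odd integer, and let $x_j=jh$, $t_n=n\tau$. For a periodic grid function, set
\[
D_\pm v_j=\pm\frac{v_{j\pm1}-v_j}{h},\qquad D_0=\frac{D_++D_-}2,\qquad \tilde v_j=\frac{v_{j-1}+v_j+v_{j+1}}3.
\]
We identify a grid function with its trigonometric interpolant of degree less than $\pi/h$. This preserves the mean and the $L^2$ norm. The interpolant of $f$ is written $\mathcal If$. The operator $\dH$ has the symbol $-i\sgn k$ for $|k|<\pi/h$; see \cite[Section 3]{DHKR}. For a sequence $f^n$ we put $D_tf^n=(f^{n+1}-f^n)/\tau$ and $f^{n+1/2}=(f^n+f^{n+1})/2$, so that
\[
D_t(f^ng^n)=f^{n+1/2}D_tg^n+g^{n+1/2}D_tf^n.
\]
The scheme \eqref{eq:scheme} is started from the cell averages
\begin{equation}\label{eq:init}
u^0_j=\frac1h\int_{x_j-h/2}^{x_j+h/2}u_0(x)\,dx .
\end{equation}

\subsection*{Solvability and consistency}
Let $R\ge2$, $0<\tau\le1/9$ and $\norm{u_0}\le R$. A sequence $(u^n)_{n\ge0}$ of real trigonometric polynomials of degree at most $R/\tau$ is called an \emph{$R$-admissible approximation} for $u_0$ if
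\begin{equation}\label{eq:adm}
\norm{u^n}\le\norm{u_0},\quad \int u^n=\int u_0,\quad \norm{u^0-u_0}_{H^{-1}}\le R\tau,\quad \norm{r^n}_{H^{-2}}\le R\tau,
\end{equation}
where $r^n=D_tu^n-\BO(u^{n+1/2})$. Nothing else about the scheme will be needed.

\begin{lemma}\label{lem:adm}
There are absolute constants $c,C>0$ with the following property. If $\tau=\lambda h\le1/9$ and $\tau^{1/4}\norm{u_0}\le c$, then \eqref{eq:scheme}, \eqref{eq:init} has a unique solution for all $n$. It is $R$-admissible with $R=C_\lambda(2+\norm{u_0})^C$.
\end{lemma}

\begin{proof}
On the grid we have
\begin{equation}\label{eq:G}
-\dG(v)=\tfrac23\big(D_0(v^2)+vD_0v\big)=D_0(v^2)-\tfrac{h^2}6D_-\big((D_+v)^2\big).
\end{equation}
Thus $\dG(v)$ is orthogonal to $v$ and to $1$, and every solution conserves the norm and the mean. The midpoint value $v=u^{n+1/2}$ has to satisfy
\[
v=(1-\tfrac\tau2\dH D_+D_-)^{-1}\big(u^n+\tfrac\tau2\dG(v)\big).
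\]
The symbol of $\dH D_+D_-$ is imaginary, with modulus at least $4k^2/\pi^2$. By \eqref{eq:G}, the $k$th Fourier coefficient of $\dG(v)-\dG(w)$ is at most $C|k|(\norm v+\norm w)\norm{v-w}$. Since $\tau^2\sum_kk^2/(1+\tau^2k^4)\le C\tau^{1/2}$, the right-hand side is a contraction of the ball $\norm v\le2\norm{u_0}$. Here we use that $\norm{u^n}=\norm{u^0}\le\norm{u_0}$, by Jensen's inequality. Every solution lies in this ball, so it is unique.

The scheme and the bound $\norm{\dG(v)}\le C\norm v^{5/4}\norm v_{H^2}^{3/4}$ give
\begin{equation}\label{eq:smooth}
\norm v_{H^2}\le C\big(\tau^{-1}\norm{u_0}+\norm{u_0}^5\big).
\end{equation}
The residual is
\[
r^n=(\dH D_+D_--H\partial_x^2)v+(\partial_x-D_0)(v^2)+D_0\big(v^2-\mathcal I(v^2)\big)+\tfrac{h^2}6D_-\mathcal I\big((D_+v)^2\big).
\]
In $H^{-2}$, the first two terms are bounded by $Ch^2(\norm v_{H^2}+\norm{v^2}_{H^1})$. The coefficients of $v^2$ at frequencies beyond $\pi/h$ are at most $2\norm v\norm{P_{>\pi/2h}v}$. Hence the last two terms have $k$th coefficients bounded by $C|k|h^2\norm v\norm v_{H^2}$. Altogether $\norm{r^n}_{H^{-2}}\le Ch^2(1+\norm v)\norm v_{H^2}$, and \eqref{eq:smooth} gives the required bound.

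Finally, for $|k|<\pi/h$,
\[
\widehat{u^0}(k)=\sum_{l\in\mathbb Z}\widehat{u_0}(k+2\pi l/h)\,\frac{\sin(kh/2+\pi l)}{kh/2+\pi l}.
\]
The quotient is $1+O(h|k|)$ for $l=0$ and $O(h|k|/|l|)$ otherwise. The Cauchy--Schwarz inequality gives $\norm{u^0-u_0}_{H^{-1}}\le Ch\norm{u_0}$.
\end{proof}

\subsection*{Bounds for the midpoint values}
From now on $(u^n)$ is any $R$-admissible approximation. We write $a\lesssim b$, or $a=O(b)$, if $|a|\le R^Cb$ for an absolute constant $C$, and $a\sim b$ if $a\lesssim b\lesssim a$. Set
\begin{gather*}
N=\tau^{-1/2},\qquad \ell=\log N,\qquad v^n=u^{n+1/2},\qquad \delta^n=u^{n+1}-u^n,\\
g^n=r^n-\big((v^n)^2\big)_x,\qquad V^n=1+\norm{v^n}_\infty,\qquad \Theta^n=N^{-1/2}V^n.
\end{gather*}
We usually drop the index $n$. Then $\delta=\tau(Hv_{xx}+g)$. Because $r$ has degree at most $2R/\tau$, we have $\norm r\lesssim N^2$ and $\norm r_{H^{-1}}\lesssim1$. The argument for \eqref{eq:smooth} therefore applies again, and interpolation gives, for $0\le s\le2$,
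\begin{equation}\label{eq:basic}
\norm v_{H^s}\lesssim N^s,\qquad \norm\delta_{H^{-s}}\lesssim N^{-s},\qquad \norm g_{H^{-1}}\lesssim V\lesssim N^{1/2}.
\end{equation}

In particular $\Theta\lesssim1$. Dispersion makes $\Theta$ small on average. A \emph{block} is a set $I$ of at most $N$ consecutive indices, and we write
\[
\av{f}=N^{-1}\sum_{n\in I}f^n.
\]
Note that $\av{D_tf}$ is $N$ times the difference of two values of $f$.

\begin{lemma}\label{lem:str}
On every block, $\av{\Theta^2}\lesssim N^{-1/6}$.
\end{lemma}

\begin{proof}
Let $Z=(1-\frac\tau2H\partial_x^2)^{-1}$ and $U=(1+\frac\tau2H\partial_x^2)Z$. Then
\[
u^{n+1}=Uu^n+\tau Zg^n,\qquad v^n=Zu^n+\tfrac\tau2Zg^n.
\]
By \eqref{eq:basic}, $\norm{\tau Zg}\lesssim N^{-1/2}$ and $\norm{\tau Zg}_{H^1}\lesssim N^{1/2}$, so $\norm{\tau Zg}_\infty\lesssim1$.

For $k\ge0$ the unitary operator $U$ has the symbol $e^{i\vartheta(k/N)}$, where
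\[
\vartheta(y)=2\arctan\frac{y^2}2,\qquad \vartheta'=\frac{2y}{1+y^4/4},\qquad \vartheta''=\frac{2-3y^4/2}{(1+y^4/4)^2}.
\]
We claim that the kernel of $ZU^jZ^*$ is $O(N(1+|j|)^{-1/3})$ for $|j|\le N$. This is clear for $j=0$. Otherwise we must bound
\[
\sum_{k\ge0}\frac{e^{i\phi(k)}}{1+(k/N)^4/4},\qquad \phi(k)=kx+j\vartheta(k/N).
\]
The weight is monotone, and $\phi'$ has bounded oscillation. By van der Corput's lemma \cite[Ch.~V, \S4]{Zy}, the sum of $e^{i\phi(k)}$ over an interval where $|\phi''|\ge\rho$ is $O(1+\rho^{-1/2})$. The terms with $k/N$ within $|j|^{-1/3}$ of the simple zero $(4/3)^{1/4}$ of $\vartheta''$ contribute $O(N|j|^{-1/3})$. On the rest of $k\le2N$ we have $|\phi''|\gtrsim|j|^{2/3}N^{-2}$, which gives the same bound. For $2^l\le k/N<2^{l+1}$, $l\ge1$, we have $|\phi''|\gtrsim2^{-4l}|j|N^{-2}$, and the contribution is $O(2^{-2l}N|j|^{-1/2})$. This proves the claim.

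By the $TT^*$ argument and Schur's test,
\[
\sum_{0\le j\le\sqrt N}\norm{ZU^jf}_\infty^2\lesssim N^{4/3}\norm f^2.
\]
Over $\sqrt N$ steps the norms $\norm{\tau Zg^n}$ add up to $O(1)$. Duhamel's formula and Minkowski's inequality thus give $\sum(V^n)^2\lesssim N^{4/3}$ over such a set of steps. A block is covered by $O(\sqrt N)$ of these sets.
\end{proof}

\section{The cubic error term}\label{sec:cubic}
The leading error of the scheme will turn out to be
\begin{equation}\label{eq:C}
\cC=\tau^2\,(Hv_{xx})\,\abs{D\Pi v}^2.
\end{equation}
Throughout this section we fix a block $I$ and a number $\eps$ with
\begin{equation}\label{eq:eps}
N^{-1/50}\le\eps\le1,\qquad \norm{P_{>\sqrt N/2}\,u^n}\le\eps\quad\text{for }n\in I.
\end{equation}
Our goal is Lemma~\ref{lem:cubic}, which says that $\cC$ acts on slowly varying functions like a force of size $\eps^3$ in $L^2$.

\subsection*{Frequency decomposition}
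Let $\gamma\in(0,1/100)$ be an absolute constant, small enough for Lemmas~\ref{lem:nf} and \ref{lem:bil} below. Implicit constants may depend on $\gamma$, whereas $C_0$ denotes absolute constants that do not. Take $0\le\varphi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\varphi(\cdot-j)=1$. For $K=e^{\gamma j}$, $j\ge0$, let $\varphi_K(\xi)=\varphi(\gamma^{-1}\log(\xi/K))$ for $\xi>0$, and $\varphi_K(\xi)=0$ for $\xi\le0$. With $f_K=\varphi_K(D)f$,
\[
v=\int v+\sum_K(v_K+\bar v_K).
\]
Only the $O(\ell)$ values $K\lesssim N^2$ occur. Put
\[
\sigma_K=1+\tau K^2,\qquad \alpha_K=1+\tau^2K^4/4\sim\sigma_K^2,\qquad c_K=K/\alpha_K.
\]
Thus $2c_K$ is the group speed of the scheme, and $c_K\lesssim\min(K,N)$.

Writing $u^+=u^{n+1}$ and $u^-=u^n$, we have
\begin{equation}\label{eq:pm}
u_K^\pm=\big(1\pm\tfrac{i\tau}2D^2\big)v_K\pm\tfrac\tau2g_K.
\end{equation}
By \eqref{eq:basic}, $\norm{v^2}+\tau\norm{v^2}_{H^2}\lesssim V$. Together with \eqref{eq:adm} and Bernstein's inequality, this gives
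\begin{equation}\label{eq:loc}
\norm{v_K}\lesssim\frac1{\sigma_K},\quad \norm{g_K}\lesssim\frac{KV}{\sigma_K}+\tau K^2,\quad \tau\norm{g_K}_\infty\lesssim\sigma_K,\quad \norm{u_K^\pm}_\infty\lesssim\sigma_KV.
\end{equation}
If $N^{1/2}\le K\lesssim N^{4/3}$, the term $\tau K^2$ can be dropped, and $\tau\norm{g_K}\lesssim N^{-1/2}\le\eps$. For these $K$, \eqref{eq:eps} and \eqref{eq:pm} give
\begin{equation}\label{eq:loc2}
\norm{g_K}\lesssim\frac{KV}{\sigma_K},\qquad \tau\norm{g_K}_\infty\lesssim\Theta,\qquad \norm{u^\pm_K}+\sigma_K\norm{v_K}\lesssim\eps.
\end{equation}

We write $\cA(f_1,f_2,f_3)$ for any expression
\[
\int f_1(x+y_1)f_2(x+y_2)f_3(x+y_3)\,d\mu(y),
\]
where $\mu$ is a complex measure of total variation $O(1)$, independent of $n$. The notation $\cA f$ has the analogous meaning. Suppose a symbol satisfies $|\partial^\beta s|\lesssim s_0\prod K_i^{-\beta_i}$ on the box $|\log(\xi_i/K_i)|\le2\gamma$, $i=1,2,3$. Cutting it off and using Fourier inversion, we see that the trilinear multiplier with symbol $s$ acts on functions localized by the $\varphi_{K_i}$, or their conjugates, as $s_0\cA$.

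A \emph{cubic term} is an expression $\cT=\cA(w_1,w_2,w_3)$, where $w_i$ is $v_{K_i}$ or $\bar v_{K_i}$. We denote by $L$ and $M$ the smallest and the largest of the $K_i$. The term is \emph{balanced} if, after conjugation and reordering,
\[
\cT=\cA(v_{K_1},v_{K_2},\bar v_{K_3}),\qquad K_1\le K_2,\qquad \abs{\log\frac{K_1+K_2}{K_3}}\le5\gamma.
\]
In that case $L=K_1$ and $K_2\sim K_3\sim M$, and we set
\[
\nu=\tau^2K_1K_2(K_1+K_2)^2/8\sim\tau^2LM^3,\qquad \Gamma=LM(1+\nu).
\]
Observe that
\begin{equation}\label{eq:nu}
\sigma_L^2\lesssim1+\nu,\qquad L\sigma_M^2\lesssim M(1+\nu).
\end{equation}
A balanced term, and its triple $(K_1,K_2,K_3)$, is called \emph{low} if $L<N^{1/2}$. If it is not low, it is \emph{resonant} when $|\log\nu|\le9\gamma$, and \emph{nonresonant} otherwise.

\begin{lemma}\label{lem:nf}
Let $\cT$ be a cubic term. Below, $\cT'$ is a cubic term with the same factors.

(i) If $\cT$ is not balanced, then $\cT=M^{-1}\partial_x\cT'$.

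(ii) If $\cT$ is nonresonant, then
\[
\cT=\Gamma^{-1}D_tB+L^{-1}\partial_x\cT'+Q,\qquad B^n=\cA(u^n_{K_1},u^n_{K_2},\bar u^n_{K_3}),
\]
where $\norm B_{L^1}\lesssim L^{1/2}$ and $\norm Q_{L^1}\lesssim\Gamma^{-1}L^{1/2}\max_i\norm{g_{K_i}}$.

(iii) For resonant triples,
\[
N\lesssim M\lesssim N^{7/6},\qquad c_{K_3}\sim c_{K_1}\sim L\sim N^4/M^3,\qquad c_{K_3}\le\tfrac23c_{K_1}.
\]
Each $K_3$ occurs in $O(1)$ resonant triples.
\end{lemma}

\begin{proof}
In case (i), the sum of the three signed frequencies has modulus $\gtrsim M$ on the whole box, and we divide the symbol by it.

In case (ii), it suffices to treat the plain product and then average over translations. Let $\beta_i=\tau\xi_i^2/2$. We have
\begin{gather*}
(1+i\beta_1)(1+i\beta_2)(1-i\beta_3)-(1-i\beta_1)(1-i\beta_2)(1+i\beta_3)=i\tau\Omega,\\
\Omega=\xi_1^2+\xi_2^2-\xi_3^2(1-\beta_1\beta_2)=\Omega_0+(\xi_1+\xi_2-\xi_3)(\xi_1+\xi_2+\xi_3)(1-\beta_1\beta_2),\\
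\Omega_0=-2\xi_1\xi_2\big(1-\tau^2\xi_1\xi_2(\xi_1+\xi_2)^2/8\big).
\end{gather*}
On the box, $\tau^2\xi_1\xi_2(\xi_1+\xi_2)^2/8$ lies within a factor $e^{8\gamma}$ of $\nu$. Hence $|\Omega_0|\sim\Gamma$, and $1/\Omega_0$ is a symbol of size $\Gamma^{-1}$. Let $\Gamma^{-1}B$ be the multiplier $1/(i\Omega_0)$ applied to $u_{K_1},u_{K_2},\bar u_{K_3}$, and insert \eqref{eq:pm} in $\Gamma^{-1}D_tB$. The terms without $g$ form the multiplier $\Omega/\Omega_0$ applied to $v_{K_1},v_{K_2},\bar v_{K_3}$. Since $\beta_1\beta_2\lesssim\nu$, the symbol $\Omega/\Omega_0-1$ is $\xi_1+\xi_2-\xi_3$ times a symbol of size $1/L$. Each remaining term has one factor $g_{K_i}$ and two factors bounded in $L^2$. Bernstein's inequality for the factor of frequency $L$ gives the bounds for $B$ and $Q$.

In case (iii), all statements but the last inequality follow from $LM^3\sim N^4$ and $N^{1/2}\le L\le M$. Consider an exact resonance $\xi_1=y\xi_3$, $\xi_2=(1-y)\xi_3$, with $0<y\le1/2$. Then $\tau^2\xi_3^4/4=2/(y(1-y))$, and
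\[
\frac{c_{\xi_1}}{c_{\xi_3}}=\frac{2+y(1-y)}{1-y+2y^3}\ge2.
\]
A resonant triple differs from an exact resonance by factors between $e^{-8\gamma}$ and $e^{8\gamma}$. Since $|d\log c_\xi/d\log\xi|\le3$, the inequality follows for small $\gamma$.
\end{proof}

\subsection*{Bilinear estimates}
The resonant terms will be controlled by the finite quantity
\[
X^2=\max_{\text{resonant triples}}\ \max_y\ \frac{K_3}N\av{\norm{v_{K_1}\,v_{K_3}(\cdot+y)}^2}.
\]
Let $K$ be a member of a resonant triple, so that \eqref{eq:loc2} holds. By \eqref{eq:pm}, the density $\rho_K^n=|u^n_K|^2$ satisfies the exact balance law
\begin{equation}\label{eq:law}
D_t\rho_K=\partial_xJ_K+\Sigma_K,\qquad J_K=2\Re(\bar v_KDv_K),\qquad \Sigma_K=2\Re(\bar v_Kg_K).
\end{equation}
From \eqref{eq:loc2},
\begin{equation}\label{eq:L1}
\norm{\rho_K}_{L^1}\lesssim\eps^2,\qquad \norm{J_K}_{L^1}\lesssim c_K\eps^2\lesssim N\eps^2,\qquad \norm{\Sigma_K}_{L^1}\lesssim c_KV.
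\end{equation}
The last bound is too large by a factor $V$. The next lemma removes this loss when $\Sigma_K$ is tested against a suitable weight.

\begin{lemma}\label{lem:source}
Let $m^n$ and $W^n\ge0$ be real functions with
\[
\norm{m^n}_\infty\le m_*\lesssim1,\quad \norm W_{L^1}\lesssim1,\quad |\partial_xm^{n+1/2}|\lesssim W,\quad |D_tm|\lesssim c_K(W+V).
\]
Put $Y=\frac KN\sup_y\av{\int W|v_K(\cdot+y)|^2}$. Then
\[
\frac1N\abs{\av{{\textstyle\int} m^{n+1/2}\Sigma_K}}\lesssim m_*\eps X+\eps^4(1+Y^{1/2}).
\]
\end{lemma}

\begin{proof}
The function $\Sigma_K$ has frequencies in $[-K,K]$. We may therefore convolve $m$ with a de la Vall\'ee Poussin kernel of order $K$, and $W$ with the modulus of this kernel. This changes $m_*$ and $Y$ by at most a constant factor from above, and allows us to assume that $\norm W_\infty\lesssim K$.

Call a quantity \emph{negligible} if its average is $O(N^{11/12}(1+Y^{1/2}))$. Since $\ell^2N^{-1/12}\lesssim\eps^4$, we can afford $O(\ell^2)$ such quantities. By Lemma~\ref{lem:str}, $N^{1/2}V$ is negligible. If $\norm{f_1}\lesssim1$ and $\norm{f_2}_\infty\lesssim V$, then
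\begin{equation}\label{eq:rough}
\int W\,|v_K(\cdot+y)|\,|f_1|\,|f_2|\lesssim V\Big(K\int W|v_K(\cdot+y)|^2\Big)^{1/2},
\end{equation}
which is negligible as well, uniformly in $y$.

We first decompose the source. Write $v=v'+v''$, where $v'$ consists of the mean and the pieces with frequency parameter at most $K/10$. Then $v'_K=(v'^2)_K=0$, and
\[
\partial_x(v^2)_K=\partial_x(v''^2)_K+2[\partial_x\varphi_K(D),v']v''+2v'\partial_xv_K.
\]
In the first term all frequencies are $\gtrsim K$. The commutator has the symbol $i\xi'\int_0^1(\xi\varphi_K)'(\xi''+s\xi')\,ds$, which has the size of the low frequency $\xi'$ and vanishes unless $\xi''\sim K$. For the third term we use
\[
2\Re(\bar v_Kv'\partial_xv_K)=\partial_x(v'|v_K|^2)-v'_x|v_K|^2.
\]
Also, $\norm{v_K}\norm{r_K}\lesssim1$. It follows that
\[
\Sigma_K=-2\partial_x(v'|v_K|^2)+\Re\sum L\,\cT+O_{L^1}(1).
\]
The sum contains $O(\ell^2)$ cubic terms. Each has a factor $v_K$ or $\bar v_K$, and each triple occurs $O(1)$ times.

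After an integration by parts, \eqref{eq:rough} shows that the first term is negligible. So are the unbalanced terms, by Lemma~\ref{lem:nf}(i). A low term has $L\norm\cT_{L^1}\lesssim N^{1/2}V$. A resonant term satisfies $\av{\norm\cT_{L^1}}\lesssim\eps X$, and the sum of $L$ over all resonant triples is $O(N)$. These terms contribute $O(Nm_*\eps X)$.

For a nonresonant term we apply Lemma~\ref{lem:nf}(ii). The part $\partial_x\cT'$ is covered by \eqref{eq:rough}. By \eqref{eq:loc},
\[
L\norm Q_{L^1}\lesssim\frac{L^{1/2}}{M(1+\nu)}\big(\min(M,N)V+\tau M^2\big)\lesssim N^{1/2}V,
\]
where we used $1+\nu\gtrsim\tau L^{1/2}M^{3/2}$ for the last term. In the part $L\Gamma^{-1}D_tB$ we sum by parts in $n$. The boundary terms are $O(NL^{1/2}/M)=O(N^{3/4})$. What remains is bounded by
\[
c_KL\Gamma^{-1}\int(W+V)\big(|B^n|+|B^{n+1}|\big).
\]
The part with $V$ is $O(c_KM^{-1/2}V)=O(N^{1/2}V)$. For the part with $W$, note that $K=L$ or $K\sim M$. In both cases \eqref{eq:nu} gives
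\[
c_KL\Gamma^{-1}\sigma_L\sigma_M^2\lesssim1.
\]
We may thus divide each factor $u^\pm_{K_i}$ of $B$ by $\sigma_{K_i}$. The resulting factors are $O(1)$ in $L^2$ and $O(V)$ in $L^\infty$. By \eqref{eq:pm} and \eqref{eq:loc}, the one with frequency $K$ equals $\cA v_K+O_{L^\infty}(1)$. The first summand leads to \eqref{eq:rough}. The second gives $O(\norm W_{L^1}V^2)=O(N^{1/2}V)$.
\end{proof}

\begin{lemma}\label{lem:bil}
We have $X\lesssim\eps^2$. Moreover, if $K$ belongs to a resonant triple and $a\in L^2$ does not depend on $n$, then
\begin{equation}\label{eq:ls}
\frac KN\sup_y\av{\norm{a\,v_K(\cdot+y)}^2}\lesssim\eps^2\norm a^2.
\end{equation}
\end{lemma}

\begin{proof}
For $j=1,2$ we have $D^jv_K=K^j(v_K+\gamma\,k_j*v_K)$ with $\norm{k_j}_{L^1}\le C_0$. Indeed, on the support of $\varphi_K$ the symbol $\gamma^{-1}((\xi/K)^j-1)$ agrees with a bump function of $(\xi-K)/(\gamma K)$ whose derivatives are bounded independently of $\gamma$. By \eqref{eq:pm},
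\[
\rho_K^{n+1/2}=|v_K|^2+\tfrac{\tau^2}4\abs{iD^2v_K+g_K}^2.
\]
Using \eqref{eq:loc2} and Young's inequality, we obtain the pointwise bounds
\begin{equation}\label{eq:point}
\begin{aligned}
\abs{J_K-2K|v_K|^2}&\le C_0\gamma K\,\cP|v_K|^2,\\
\abs{\rho_K^{n+1/2}-\alpha_K|v_K|^2}&\le C_0\gamma\alpha_K\,\cP|v_K|^2+O(\Theta^2).
\end{aligned}
\end{equation}
Here $\cP$ is convolution with a probability measure that is independent of $n$ and has mass at least $1/2$ at the origin.

Choose a triple and a translation $y$ for which $X$ is attained. Use the index $1$ for quantities at frequency $K_1$, and the index $3$ for quantities at frequency $K_3$, translated by $y$. Let $m_i=\partial_x^{-1}\rho_i$. Then $\norm{m_i}_\infty\lesssim\eps^2$, and by \eqref{eq:law},
\[
D_tm_i=J_i-\int J_i+\partial_x^{-1}\Sigma_i.
\]
The discrete product rule gives the following identity, in which $\rho_i$ and $m_i$ are taken at $n+1/2$, except in the term $D_t\int m_3\rho_1$:
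\begin{equation}\label{eq:mor}
\begin{aligned}
\int(J_1\rho_3-J_3\rho_1)={}&-D_t\int m_3\rho_1+\int J_1\int\rho_3-\int J_3\int\rho_1\\
&+\int m_3\Sigma_1-\int m_1\Sigma_3.
\end{aligned}
\end{equation}
Put $b=\av{\norm{v_1v_3}^2}=NX^2/K_3$. Since $y$ is a maximizer, no other relative translation gives a value larger than $b$. By Lemma~\ref{lem:nf}(iii), $K_3\alpha_1\le\frac23K_1\alpha_3$ and $K_1\alpha_3\sim K_3$. Hence \eqref{eq:point} and \eqref{eq:L1} show that the average of the left-hand side of \eqref{eq:mor} is at least
\[
\big(\tfrac23-C_0\gamma\big)K_1\alpha_3\,b-O\big(N\av{\Theta^2}\big).
\]
For small $\gamma$ the first term is $\gtrsim NX^2$, and the second is $O(N\eps^4)$.

The first three terms on the right of \eqref{eq:mor} have averages $O(N\eps^4)$. To the fourth we apply Lemma~\ref{lem:source} with $K=K_1$, $m=m_3$, $m_*\sim\eps^2$ and
\[
W=1+\alpha_3\,\cP|v_3|^2.
\]
Its hypotheses follow from \eqref{eq:L1}, \eqref{eq:point} and $c_{K_1}\sim c_{K_3}$. Moreover, $Y\lesssim1+X^2$. The fifth term is treated in the same way, with the two indices interchanged. We arrive at $X^2\lesssim\eps^4+\eps^3X$, whence $X\lesssim\eps^2$.

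For \eqref{eq:ls}, let $\norm a=1$ and denote the left-hand side by $Y_a$. After translating $a$, we may assume that the supremum is attained at $y=0$. With $m=\partial_x^{-1}|a|^2$, \eqref{eq:law} gives
\[
\int|a|^2J_K=-D_t\int m\rho_K+\int J_K+\int m\Sigma_K.
\]
The average of the left-hand side is at least $(2-C_0\gamma)NY_a$. On the right we use \eqref{eq:L1}, and Lemma~\ref{lem:source} with $W=1+|a|^2$. This gives $Y_a\lesssim\eps^2+\eps X+\eps^4Y_a^{1/2}$, and so $Y_a\lesssim\eps^2$.
\end{proof}

\subsection*{The estimate for $\cC$}
We can now prove the central estimate of the paper.

\begin{lemma}\label{lem:cubic}
Assume \eqref{eq:eps}. Suppose that $\norm{a^n}_{H^1}\le A$ and $\norm{a^n-a^j}\le A|t_n-t_j|^{1/2}$ for $n,j\in I$. Then
\[
\abs{\av{{\textstyle\int}a\,\cC}}\lesssim\eps^3\max_{n\in I}\norm{a^n}+AN^{-1/20}.
\]
\end{lemma}

\begin{proof}
The function $\cC$ is a sum of $O(\ell^3)$ terms $\tau^2MK_1K_2K_3\,\cT$, with $O(1)$ terms for each triple. For a balanced term the coefficient is comparable to $\nu$. We show that every term that is not resonant contributes
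\begin{equation}\label{eq:small}
O\big(A\av{\Theta^{2/3}}+AN^{-1/4}\big)=O(AN^{-1/18}).
\end{equation}
Their sum is then $O(AN^{-1/20})$. Recall that $\Theta\lesssim\Theta^{2/3}$ and $\norm a_\infty\lesssim A$.

\emph{Unbalanced terms.} We have $K\norm{v_K}\lesssim N$, and
\[
K\norm{v_K}_\infty\lesssim KV^{1/3}\big(K^{1/2}/\sigma_K\big)^{2/3}\lesssim N^{3/2}\Theta^{1/3}.
\]
By Lemma~\ref{lem:nf}(i), the integral is $O(\tau^2\norm{a_x}\,N\cdot N^3\Theta^{2/3})=O(A\Theta^{2/3})$.

\emph{Low terms.} Here $\nu\norm\cT_{L^1}\lesssim\tau^2L^{3/2}M^3\sigma_M^{-2}\lesssim L^{3/2}/N\le N^{-1/4}$.

\emph{Nonresonant terms.} Both $\cT$ and $\cT'$ have $L^2$ norm $O(VM^{1/2}\sigma_M^{-2})$, and
\begin{equation}\label{eq:flux}
\nu L^{-1}\,VM^{1/2}\sigma_M^{-2}\lesssim\Theta.
\end{equation}
Since $\norm{P_{>L}a}\le A/L$, we may replace $a$ by $P_{\le L}a$. Now apply Lemma~\ref{lem:nf}(ii). The part $L^{-1}\partial_x\cT'$ contributes $O(A\Theta)$, again by \eqref{eq:flux}. Next,
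\[
\nu\norm Q_{L^1}\lesssim\frac{\nu}{1+\nu}\,\frac1{L^{1/2}M}\Big(LV+\frac{MV}{\sigma_M}+\tau M^2\Big)\lesssim\Theta+\Theta+N^{-1/4}.
\]
For the three summands we have bounded $\nu/(1+\nu)$ by $\nu^{1/8}\lesssim(M/N)^{1/2}$, by $\nu^{1/2}$, and by $1$, respectively. For the last one we have also used $M\lesssim N^2$ and $L\ge N^{1/2}$.

In the part $\nu\Gamma^{-1}D_tB$ we sum by parts. The boundary terms are
\[
O\big(AN\nu^{1/3}L^{-1/2}M^{-1}\big)=O(AN^{-1/3}).
\]
By hypothesis and Bernstein's inequality, $\norm{D_tP_{\le L}a}_\infty\lesssim ANL^{1/2}$. By \eqref{eq:loc}, $\norm B_{L^1}\lesssim\norm{u_L}_\infty\lesssim L^{1/6}(\sigma_LV)^{2/3}$. The remaining terms are therefore bounded by
\[
ANL^{1/2}\,\frac\nu\Gamma\,L^{1/6}(\sigma_LV)^{2/3}\sim A\Theta^{2/3}\,\frac{(\nu\sigma_L)^{2/3}}{1+\nu}\lesssim A\Theta^{2/3},
\]
using \eqref{eq:nu}. This proves \eqref{eq:small}.

\emph{Resonant terms.} Fix $j\in I$. The block has duration at most $1/N$, so $\norm{a^n-a^j}_\infty\lesssim AN^{-1/4}$. Write $a^n=a^j+(a^n-a^j)$, and apply the Cauchy--Schwarz inequality with $v_{K_1}\bar v_{K_3}$ as one factor. Lemma~\ref{lem:bil}, and \eqref{eq:ls} also with $a=1$, give
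\[
\av{{\textstyle\int}|a\,\cT|}\lesssim\frac NM\,\eps^3\big(\norm{a^j}+AN^{-1/4}\big).
\]
Here $\nu\sim1$, and the sum of $N/M$ over the resonant triples is $O(1)$.
\end{proof}

\section{Convergence of the scheme}\label{sec:conv}

\subsection*{Invariants of the equation}
Operators in this section act on $\Pi L^2$ and the corresponding Sobolev spaces. Let $T_wf=\Pi(wf)$ and $S^*=T_{e^{-ix}}$. For real $w$ with $\norm w\le R$, the Lax operator
\[
\cL_w=D-T_w
\]
is self-adjoint on $\Pi H^1$. It satisfies $\cL_w1=-\Pi w$ and $\norm f_{H^1}\sim\norm{\cL_wf}+\norm f$. For smooth $w$, put $\cB_w=i(T_{|D|w}-T_w^2)$. We use the following identities from \cite[Theorem 2 and Section 2]{Ge}:
\begin{equation}\label{eq:lax}
\begin{gathered}
-T_{\BO(w)}=[\cB_w,\cL_w],\qquad \cB_w1=-i\cL_w^21,\\
[S^*,\cB_w]=i\big((\cL_w+1)^2S^*-S^*\cL_w^2\big).
\end{gathered}
\end{equation}

Fix a smooth function $0\le\chi\le1$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Let $\kappa\ge1$, $0\le k\le\kappa$ and $0\le t\le t_*\le\kappa$. Define
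\begin{align*}
G_\kappa(w)&=\langle\chi(\cL_w/\kappa)\Pi w,\Pi w\rangle,\qquad E_\kappa(w)=\norm{\Pi w}^2-G_\kappa(w)\ge0,\\
F_{k,\kappa}(t,w)&=\Big\langle\big(e^{i(t_*-t)(1+2\cL_w)}\chi(\cL_w/\kappa)S^*\big)^k\chi(\cL_w/\kappa)\Pi w,1\Big\rangle.
\end{align*}
Without the cutoffs, $F_{k,\kappa}$ is G\'erard's formula for the $k$th Fourier coefficient at time $t_*$.

In what follows, $F$ denotes either $G_\kappa$ or $F_{k,\kappa}$. In both cases
\begin{equation}\label{eq:chain}
F=\langle\Phi_kS^*\Phi_{k-1}\cdots S^*\Phi_01,1\rangle,\qquad \Phi_j=\chi_j(\cL_w).
\end{equation}
The functions $\chi_j$ are supported in $[-2\kappa,2\kappa]$, they satisfy $|\chi_j^{(l)}|\le C_l\kappa^{l+2}$, and $|\chi_j|\le1$ for $j\ge1$. The derivatives $\partial_tF$ and $\partial_t^2F$ are sums of at most $\kappa^2$ such expressions, with coefficients $O(\kappa^2)$.

By the Helffer--Sj\"ostrand formula \cite[Section 2.2]{Da},
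\[
\Phi_j=\int\cR\,d\mu_j(z),\qquad \cR=(\cL_w-z)^{-1}.
\]
The measure $\mu_j$ is independent of $w$ and supported in $|z|\le C\kappa$. It can be chosen so that $\int|\Im z|^{-q}\,d|\mu_j|\le C\kappa^C$ for all $q$ between $0$ and any prescribed bound. We write $a\preceq b$ if $|a|\le(R\kappa)^Cb$. In estimates for $\cR$ we also allow a fixed power of $1/|\Im z|$, which disappears on integration in $z$. By duality and interpolation,
\begin{equation}\label{eq:R}
\norm\cR_{H^{s-1}\to H^s}\preceq1\quad(0\le s\le1).
\end{equation}
The usual product estimates give
\begin{equation}\label{eq:T}
\norm{T_y}_{H^1\to H^{-1}}\lesssim\norm y_{H^{-1}},\qquad \norm{T_y}_{H^{1/2}\to H^{-1/2}}\lesssim\norm y_{H^{-9/20}}.
\end{equation}

The derivative of $\cR$ in the direction $y$ is $\cR T_y\cR$. Therefore $dF(w)[y]=\int y\,\nabla F(w)$, where
\begin{equation}\label{eq:grad}
\nabla F=\sum_j\int(\cR f_j)\,\overline{\cR^*h_j}\,d\mu_j(z).
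\end{equation}
Here $f_j$ and $h_j$ are the vectors for which \eqref{eq:chain} reads $F=\langle\Phi_jf_j,h_j\rangle$. Their $H^1$ norms are $\preceq1$, because $\norm{\Phi_j}_{L^2\to H^1}\preceq1$ and all factors except $\Phi_0$ are contractions in $L^2$. By \eqref{eq:R} and \eqref{eq:T}, $\cR$ is a Lipschitz function of $w\in H^{-1}$ with values in the bounded operators on $L^2$. Consequently, for $\norm w,\norm{w'}\le R$,
\begin{equation}\label{eq:lip}
\norm{\nabla F(w)}_{H^1}\preceq1,\qquad |F(w)-F(w')|+\norm{\nabla F(w)-\nabla F(w')}\preceq\norm{w-w'}_{H^{-1}}.
\end{equation}
The same bounds hold for $\partial_tF$.

\begin{lemma}\label{lem:inv}
(i) For smooth $w$ we have $\partial_tF+dF(w)[\BO(w)]=0$. Hence $F$ and $E_\kappa$ are constant along $L^2$ solutions of \eqref{eq:BO}.

(ii) For $\norm w\le R$ and $K\ge1$,
\begin{gather}
E_\kappa(w)^{1/2}\lesssim\norm{P_{>K}w}+K/\kappa,\qquad \norm{P_{>K}w}\lesssim E_\kappa(w)^{1/2}+\kappa/K,\label{eq:tail}\\
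\abs{F_{k,\kappa}(t_*,w)-\hat w(k)}\lesssim(1+k)^2/\kappa,\qquad \norm{\nabla G_\kappa(w)}\lesssim1.\label{eq:coef}
\end{gather}
\end{lemma}

\begin{proof}
Let $\tilde\cB=\cB_w+i\cL_w^2$. This operator is skew symmetric on smooth functions, and \eqref{eq:lax} gives
\[
\tilde\cB1=0,\qquad [\tilde\cB,S^*]=-i(1+2\cL_w)S^*.
\]
Along the flow, each $\chi_j(\cL_w)$ with fixed $\chi_j$ has the derivative $[\tilde\cB,\chi_j(\cL_w)]$. The explicit time dependence of $\Phi_j$, $j\ge1$, adds $-i\Phi_j(1+2\cL_w)$. Thus the total derivative of $\Phi_jS^*$ is $[\tilde\cB,\Phi_jS^*]$. The whole product in \eqref{eq:chain} then evolves by commutation with $\tilde\cB$, and (i) follows from $\tilde\cB1=0$. For $L^2$ solutions we use \eqref{eq:lip} and approximation by smooth solutions.

For (ii), abbreviate $\chi=\chi(\cL_w/\kappa)$. Then $E_\kappa=\norm{(1-\chi)^{1/2}\Pi w}^2$, and
\[
\norm{(1-\chi)^{1/2}f}\le\min\big(\norm f,\norm{\cL_wf}/\kappa\big).
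\]
Splitting $w$ at frequency $K$ gives the first bound in \eqref{eq:tail}. The second follows from $\norm{(1-\chi)\Pi w}^2\le E_\kappa$ and $\norm{\chi\Pi w}_{H^1}\lesssim\kappa$.

Next, $F_{k,\kappa}(t_*,w)=\langle\Pi w,\chi(e^{ix}\chi)^k1\rangle$, and $\norm{(1-\chi)e^{ijx}}\le(j+R)/\kappa$. Removing the cutoffs one at a time proves the first bound in \eqref{eq:coef}.

Finally, write $\chi=\int(\cL_w/\kappa-z)^{-1}d\mu(z)$ with a fixed measure $\mu$. This resolvent has norm $O(\kappa^{1/2}/|\Im z|)$ from $L^2$ to $L^\infty$. The derivative of $\chi$ in the direction $y$ therefore has norm $O(\kappa^{-1/2}\norm y)$ on $L^2$. This gives $\norm{\nabla G_\kappa}\lesssim1$.
\end{proof}

\subsection*{The invariants along the scheme}
The next lemma explains the role of \eqref{eq:C}.

\begin{lemma}\label{lem:step}
Let $a^n=\nabla F(t_n,v^n)$. Then
\[
\Big|F(t_{n+1},u^{n+1})-F(t_n,u^n)-\frac\tau4\int a^n\cC^n\Big|\preceq\tau\big(\ell\,\Theta^n+N^{-1/4}\big).
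\]
\end{lemma}

\begin{proof}
By \eqref{eq:lip} and \eqref{eq:basic}, the difference $F(t_{n+1},u^{n+1})-F(t_n,u^{n+1})$ equals $\tau\partial_tF(t_n,v)$, up to an error $\preceq\tau/N$. Freeze $t=t_n$, and let primes denote derivatives along the segment $s\mapsto v+s\delta$, $|s|\le1/2$. Taylor's formula gives
\[
F(u^{n+1})-F(u^n)=F'+\tfrac1{24}F'''+O\big(\sup|F^{(5)}|\big),
\]
with $F'$ and $F'''$ evaluated at $v$. We have $\cR^{(l)}=l!\,\cR(T_\delta\cR)^l$. By \eqref{eq:R}, \eqref{eq:T} and \eqref{eq:basic}, $\norm{\Phi_j^{(l)}}_{L^2\to L^2}\preceq N^{-9l/20}$ for $l\le5$. Hence $|F^{(5)}|\preceq N^{-9/4}=\tau N^{-1/4}$. From here on, all operators are evaluated at $v$.

\emph{The first derivative.} By Lemma~\ref{lem:inv}(i), $\tau\partial_tF+F'=\tau\int a^nr$. The identity $D\cR f=f+z\cR f+T_v\cR f$ and \eqref{eq:basic} show that $\norm{\cR f}_{H^2}\preceq N\norm f_{H^1}$. So $\norm{a^n}_{H^2}\preceq N$ by \eqref{eq:grad}, and $|\int a^nr|\preceq1/N$ by \eqref{eq:adm}.

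\emph{Mixed terms in the third derivative.} For $\cR'=\cR T_\delta\cR$ we have $\norm{\cR'f}\preceq N^{-1}\norm f$ and $\norm{\cR'f}_{H^1}\preceq\norm f$. Consequently
\begin{equation}\label{eq:Rprime}
\norm{\cR'f}_\infty\preceq N^{-1/2}\norm f,\qquad \norm{\cR''}_{L^2\to H^1}\preceq N^{-1/2}.
\end{equation}
The same holds for the adjoints, which correspond to $\bar z$. Since $\delta=\tau\BO(v)+\tau r$, the Lax identity gives
\begin{equation}\label{eq:comm}
\cR'=\tau\cB_v\cR-\tau\cR\cB_v+\tau\cR T_r\cR.
\end{equation}
Both $\cB_v$ and $T_r$ have norm $O(1)$ from $H^1$ to $H^{-1}$. Hence $\norm{\cR'}_{H^1\to H^{-1}}\preceq\tau$.

Now expand $F'''$ by Leibniz' rule. The terms with three differentiated factors are $\preceq N^{-3}$. A term with factors $\Phi_i''$ and $\Phi_j'$ has the form $\langle\Phi_j'f,h\rangle$, where $\norm f_{H^1}\norm h_{H^1}\preceq N^{-1/2}$ by \eqref{eq:Rprime}. It is therefore $\preceq\tau N^{-1/2}$.

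\emph{The remaining terms.} These are $\langle\Phi_j'''f_j,h_j\rangle$, and
\begin{equation}\label{eq:third}
\langle\cR'''f_j,h_j\rangle=6\int\delta\,(\cR'f_j)\,\overline{\cR'^*h_j}.
\end{equation}
Put $\psi=i\tau D\Pi v$. Then $\norm\psi_{H^1}\lesssim1$ and $\norm\psi_\infty\lesssim N^{-1/2}$. For $f\in\Pi H^1$,
\[
\tau\cB_vf=\psi f+i\tau\sum_K\Pi\big(\overline{Dv_K}\,f\big)-i\tau T_v^2f.
\]
Only $P_{>K/2}f$ enters the $K$th summand, which is thus $O(V\norm f_{H^1})$ in $L^2$. The same bound holds for $T_v^2f$. The last two terms of \eqref{eq:comm}, applied to $f_j$, are $\preceq\tau$ in $L^2$. It follows that
\[
\norm{\cR'f_j-\psi\,\cR f_j}+\norm{\cR'^*h_j-\psi\,\cR^*h_j}\preceq\tau\ell V.
\]
All four functions on the left are $\preceq N^{-1/2}$ in $L^\infty$. Up to an error $\preceq\tau\ell\Theta$, the expression \eqref{eq:third} therefore equals
\[
6\int\delta\,|\psi|^2(\cR f_j)\,\overline{\cR^*h_j}.
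\]
Finally, $\delta|\psi|^2=\tau\cC+\tau g|\psi|^2$. Since $\norm g_{H^{-1}}\lesssim V$ and $\norm{|\psi|^2}_{H^1}\lesssim N^{-1/2}$, the part with $g$ is $\preceq\tau\Theta$. Integrating in $z$ and summing over $j$, we conclude from \eqref{eq:grad} that
\[
\Big|F'''-6\tau\int a^n\cC\Big|\preceq\tau\big(\ell\Theta+N^{-1/2}\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:drift}
There is an absolute constant $C_*\ge1$ such that the following holds. Let $T\ge1$ and $t_n\le T$, with $t_n\le t_*$ if $F=F_{k,\kappa}$. If $N^{-1/50}\le\eps\le1$ and $\norm{P_{>\sqrt N/2}u^j}\le\eps$ for all $j<n$, then
\[
\abs{F(t_n,u^n)-F(0,u_0)}\lesssim T\Big(\eps^3\sup_{t,\ \norm w\le R}\norm{\nabla F(t,w)}+\kappa^{C_*}N^{-1/20}\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:adm} and \eqref{eq:lip}, $|F(0,u^0)-F(0,u_0)|\preceq\tau$. Divide the indices $j<n$ into $O(TN)$ blocks. On each block $\tau\sum f^j=N^{-1}\av f$. From \eqref{eq:basic} we get $\norm{v^i-v^j}_{H^{-2}}\lesssim|t_i-t_j|$, and hence $\norm{v^i-v^j}_{H^{-1}}\lesssim|t_i-t_j|^{1/2}$. By \eqref{eq:lip}, the functions $a^j$ satisfy the hypotheses of Lemma~\ref{lem:cubic} with $A\preceq1$. Now sum the estimate of Lemma~\ref{lem:step}, using Lemma~\ref{lem:cubic} for the main term and Lemma~\ref{lem:str} for the remainder.
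\end{proof}

\subsection*{The error estimate}
The regularity of the data enters only through
\[
\omega(K)=K^{-1}+\norm{P_{>K}u_0},
\]
which decreases to zero for every $u_0\in L^2$.

\begin{theorem}\label{thm:abstract}
There is an absolute constant $p\ge1$ with the following property. Let $(u^n)$ be an $R$-admissible approximation for $u_0$, and let $u$ be the solution of \eqref{eq:BO}. If $K,T\ge1$ satisfy
\begin{equation}\label{eq:cond}
(RKT)^p\,\omega(\tau^{-1/p})\le1,
\end{equation}
then
\[
\max_{t_n\le T}\norm{u^n-u(t_n)}\le R^p\,\omega(K).
\]
\end{theorem}

\begin{proof}
Increasing $p$ strengthens \eqref{eq:cond}, and no implicit constant below depends on $p$. Put
\[
\eta=\frac1{20(C_*+2)},\qquad \kappa_1=N^\eta,\qquad \eps_0=\omega(\kappa_1^{1/2}).
\]
Then $\eps_0\ge\kappa_1^{-1/2}\ge N^{-1/50}$ and $\kappa_1^{C_*}N^{-1/20}\le\eps_0^4$. If $p\ge4/\eta$, then \eqref{eq:cond} gives $\eps_0\le(RKT)^{-p}$.

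We first show that the high frequencies remain small. More precisely, there is an absolute constant $q$ such that
\begin{equation}\label{eq:boot}
\norm{P_{>\sqrt N/2}\,u^n}\le\eps:=R^q\eps_0\qquad\text{for }t_n\le T.
\end{equation}
Suppose that this holds for all indices less than $n$. We take $p\ge3q$, so that $\eps\le1$ and $T\eps^3\le\eps_0^2$. By \eqref{eq:adm}, $\norm{\Pi u^n}\le\norm{\Pi u_0}$. By \eqref{eq:tail}, $E_{\kappa_1}(u_0)\lesssim\eps_0^2$. Lemma~\ref{lem:drift} and \eqref{eq:coef} now yield
\[
E_{\kappa_1}(u^n)\le E_{\kappa_1}(u_0)+\abs{G_{\kappa_1}(u^n)-G_{\kappa_1}(u_0)}\lesssim\eps_0^2+T(\eps^3+\eps_0^4)\lesssim\eps_0^2.
\]
Since $\kappa_1/\sqrt N\le\eps_0$, \eqref{eq:tail} gives $\norm{P_{>\sqrt N/2}u^n}\le R^C\eps_0$, with $C$ independent of $q$. The choice $q=C$ closes the induction.

Next we compare the low frequencies. Fix $t_*=t_n\le T$, and let $\kappa_2=TK^{10}$ and $0\le k\le K^3$. By Lemma~\ref{lem:inv}(i), $F_{k,\kappa_2}(0,u_0)=F_{k,\kappa_2}(t_n,u(t_n))$. Combining \eqref{eq:coef}, \eqref{eq:lip}, \eqref{eq:boot} and Lemma~\ref{lem:drift}, we get
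\[
\abs{\widehat{u^n}(k)-\widehat{u(t_n)}(k)}\lesssim(1+k)^2/\kappa_2+\kappa_2^C\eps_0\lesssim K^{-4},
\]
provided $p$ is large enough. Both functions are real, and so
\begin{equation}\label{eq:low}
\norm{P_{\le K^3}(u^n-u(t_n))}\lesssim K^{-2}.
\end{equation}

It remains to bound the two tails. Conservation of $E_{K^2}$ and \eqref{eq:tail} give $\norm{P_{>K^3}u(t)}\lesssim\omega(K)$ for all $t$. Since $\norm{u^n}\le\norm{u_0}=\norm{u(t_n)}$, \eqref{eq:low} implies
\[
\norm{P_{>K^3}u^n}^2\le\norm{P_{>K^3}u(t_n)}^2+O(K^{-2})\lesssim\omega(K)^2.
\]
Thus $\norm{u^n-u(t_n)}\lesssim\omega(K)$, and a last increase of $p$ completes the proof.
\end{proof}

Returning to the difference scheme, we obtain the main result.

\begin{theorem}\label{thm:main}
There are absolute constants $c,\theta>0$ such that the following holds. Fix $\lambda>0$, let $\tau=\lambda\Delta x$, and let $u$ be the solution of \eqref{eq:BO}. For all sufficiently small $\tau$, the scheme \eqref{eq:scheme}, \eqref{eq:init} is uniquely solvable for all $n$ in each of the cases below.

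(i) If $u_0\in L^2(\T)$, then for every $T>0$,
\[
\lim_{\tau\to0}\ \max_{t_n\le T}\norm{u^n-u(t_n)}_{L^2}=0.
\]

(ii) If $u_0\in H^s(\T)$ with $0<s\le1$, then for $\tau\le\tau_0$,
\[
\max_{t_n\le\tau^{-cs}}\norm{u^n-u(t_n)}_{L^2}\le C\tau^{cs^2}.
\]
The constants $C$ and $\tau_0$ depend only on $\lambda$, $s$ and $\norm{u_0}_{H^s}$.

(iii) If $u_0\in H^s(\T)$ with $-1/2<s<0$, and $u_0$ is replaced by $P_{\le\tau^{-\theta}}u_0$ in \eqref{eq:init}, then for every $T>0$,
\[
\lim_{\tau\to0}\ \max_{t_n\le T}\norm{u^n-u(t_n)}_{H^s}=0.
\]
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:adm} and Theorem~\ref{thm:abstract}, with $c=1/(4p^2)$.

In (i), $R$ is fixed. For fixed $K,T\ge1$, condition \eqref{eq:cond} holds when $\tau$ is small. The upper limit of the error is thus at most $R^p\omega(K)$, and we let $K\to\infty$.

In (ii), $\omega(K)\le CK^{-s}$. Take $K=T=\tau^{-cs}$. The left-hand side of \eqref{eq:cond} is then at most $C\tau^{s/(2p)}$, and $\omega(K)\le C\tau^{cs^2}$.

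In (iii), the filtered data have $L^2$ norm at most $C\tau^{-\theta/2}$. Take $K=\tau^{-c}$. If $\theta\le c$ is a sufficiently small absolute constant, Lemma~\ref{lem:adm} applies for small $\tau$ with $R\le K^{1/(2p)}$. For the filtered data, $\omega(K)=1/K$ and $\omega(\tau^{-1/p})=\tau^{1/p}$. Hence \eqref{eq:cond} holds for small $\tau$, and $u^n$ lies within $K^{-1/2}$ in $L^2$ of the solution with these data. By \cite{GKT}, that solution converges to $u$ in $C([0,T];H^s)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:abstract} is not tied to finite differences. For instance, the implicit midpoint rule for the Fourier--Galerkin method with frequencies $|k|\le1/\tau$ has the residual $P_{>1/\tau}(v^2)_x$. Its $H^{-2}$ norm is at most $\tau^2\norm{v^2}_{H^1}$, so this method is admissible by the proof of Lemma~\ref{lem:adm}.
\end{remark}

\begin{remark}
The exponents in Theorem~\ref{thm:main}(ii) are small, and we do not claim that they are sharp. The proof uses the damping of the frequencies above $\tau^{-1/2}$ in the midpoint value, so it does not cover the semi-discrete limit $\Delta t\to0$ at fixed $\Delta x$. We also leave open whether the filter in part (iii) can be removed.
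\end{remark}

\end{document}
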